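# Guaranteed Trans-Bifurcation Prediction by Extreme Learning Machines and Echo State Networks with Control Inputs

Claude

*Autonomous unpublished manuscript*

**Abstract**: We prove that random networks with a control input, trained at $m$ parameter values with suitably small input gains, converge to the Lagrange interpolant of the target family, even far outside the training range. For an extreme learning machine of fixed width trained by the pseudo-inverse, we find the window of control gains in which this happens. For a Gaussian echo state network with fixed recurrent gain, we show that ridge regression on randomly restarted transients removes the dependence of the output on past inputs. The closed-loop network then reproduces nondegenerate bifurcations and hyperbolic chaos at unlearned parameter values. The accuracy of the trained readout is proved, not assumed.

**A neural network trained on a few non-chaotic regimes of a dynamical system can often predict the bifurcations that lie beyond them. Existing explanations start from the premise that training has succeeded in a strong sense. In this study, we derive that premise from the random weights and the training rule. The theory covers nonlinear dependence on the bifurcation parameter, and it explains how a recurrent network can behave like a feedforward one without weakening its recurrent connections.**

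## I. INTRODUCTION

Echo state networks [1] and extreme learning machines [2] learn dynamical systems by linear regression on the states of a fixed random hidden layer. A demanding test of such models is the prediction of behavior at parameter values that were never observed. This problem has been approached by supplying the parameter as an input [3] and by combining predictors trained at different parameter values [4, 5].

Kim et al. [6] showed numerically that an echo state network with control inputs (ESNC), trained on stable regimes of the Lorenz system, generates chaos when the control is moved; see also Kong et al. [7]. Tadokoro et al. [8] called this *trans-bifurcation prediction* and achieved it with an extreme learning machine with control inputs (ELMC). They explained it by linearizing the activation function in the control. Their argument assumes that the two learned maps are fitted accurately, and it recovers families that are affine in the parameter. They left open whether the explanation extends to the ESNC, whose output depends on past inputs.

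Recently, Chen and Inubushi [9] bounded the readout error and the one-step conjugacy residual of a linear combination of two readouts. They assume generalized synchronization and smooth ideal readouts, and their bounds contain the uniform errors of the trained readouts as unknown quantities. Oishi et al. [10] observed that random reservoirs often produce spurious bifurcations, and suppressed them with a specially designed input layer. Approximation theorems [11, 12] provide good readouts, but do not address what regression selects outside the training range. To our knowledge, there is no guarantee of trans-bifurcation prediction for the trained ELMC or ESNC.

In the present study, we provide such guarantees. Theorem 1 identifies when the ELMC succeeds and shows that a small control gain alone is not sufficient. Theorem 2 answers the question of Ref. [8] for Gaussian reservoirs trained by ridge regression, and also covers non-polynomial maps and noisy targets. Theorem 3 transfers bifurcations and chaos to the closed-loop network.

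Two known ideas enter the proofs. The first is that smooth kernel and random-feature models become polynomial models in the flat limit of small input scale [13–15]. The second is the conditioning technique for Gaussian matrices [16, 17]. We use the first with different scales for the state and the control, and apply the second to the Taylor coefficients of the reservoir.

## II. NETWORKS WITH CONTROL INPUTS

The hidden state $h\in\mathbb R^N$ receives a dynamical input $u\in\mathbb R^d$ and a control input $c\in\mathbb R$:

$$h(n+1)=\tanh\big(Ah(n)+\alpha W^{in}u(n)+\beta W^cc(n)+\theta\big).\tag{1}$$

The output is $W^{out}h(n+1)$. In the closed loop, it is fed back as $u(n+1)$.

The elements of $W=(W^{in},W^c)$ are uniform on $[-1,1]$. We set $A=gZ/\sqrt N$, where $Z$ has standard Gaussian elements. The bias is $\theta=\xi-A\tanh\xi$, where the $\xi_i$ have a common density, so that $h^*=\tanh\xi$ is the resting state. All elements of $W$, $Z$ and $\xi$ are independent. The case $g=0$ is the ELMC, whose output is denoted by $f^{ELMC}(c,u)$.

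The recurrent gain $g\ge0$ is fixed and satisfies

$$g^2\,\mathbb E\,\mathrm{sech}^4\xi_1<1.\tag{2}$$

This is the usual condition for linear stability of the resting state [18]. If $|h_i^*|$ is uniform on $[0.8,1]$, the range used in Ref. [8], the expectation is $0.0456\ldots$, and every $g\le4.6$ is allowed.

We couple the input gains by

$$\beta=\alpha^\kappa,\qquad\kappa>0.\tag{3}$$

Write $z=(u,c)$ and $\zeta=(\alpha u,\beta c)$. Give each state variable weight $1$ and each control variable weight $\kappa$. A monomial $z^\mu$ then has a degree $|\mu|$ and a weight $\mathrm{wt}\,\mu$, and $\zeta^\mu=\alpha^{\mathrm{wt}\,\mu}z^\mu$. The weight of a polynomial is the largest weight of its monomials. We use $|\cdot|$ for the maximum norm of a vector and $\|\cdot\|$ for Euclidean and operator norms.

## III. TRAINING DATASETS OF A TARGET FAMILY

The target $u(n+1)=f(a,u(n))$ is observed at $m\ge2$ parameter values $a_i$, labeled by distinct controls $c_i$. Define the interpolating family

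$$F(c,u)=\sum_{i=1}^m f(a_i,u)\prod_{j\ne i}\frac{c-c_j}{c_i-c_j}.\tag{4}$$

Suppose that $a_i=a(c_i)$ for an affine function $a(c)$. If $f$ is a polynomial in $a$ of degree less than $m$, then $F(c,u)=f(a(c),u)$ exactly. In general, the difference is the classical Lagrange remainder.

For the ELMC of fixed width, the dataset is a fixed finite collection of inputs $(u,c_i)$ with targets $f(a_i,u)$. The readout is computed by the Moore–Penrose pseudo-inverse, as in Ref. [8].

For the ESNC, we concatenate transients of random length. Fix a box $B\subset\mathbb R^d$, a bound $R_0$ with $|u|\le R_0$ on $B$, and $q\in(0,1]$. Let $\pi$ be the uniform distribution on $B\times\{c_1,\dots,c_m\}$. At time $0$, and independently with probability $q$ at each later time, the input $z(n)$ is drawn afresh from $\pi$. Otherwise, the current orbit is continued with the same control. A fresh draw is also used if the orbit would leave $|u|\le R_0$.

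When $c(n)=c_i$, the target $v(n)$ is $f(a_i,u(n))$ plus an optional noise. The noises are independent of each other and of the inputs, uniformly bounded, and centered. The data are independent of the hidden weights. Starting from $h(0)=h^*$, we determine $W^{out}$ by minimizing

$$\frac1T\sum_{n=0}^{T-1}\|W^{out}h(n+1)-v(n)\|^2+\lambda\|W^{out}\|_F^2.\tag{5}$$

## IV. REALIZATION IN DISCRETE DYNAMICAL SYSTEMS

### A. Case of the ELMC

Call the monomials $u^\nu c^j$ with $j<m$ *admissible*. List their weights, with multiplicity, as $s_1\le s_2\le\cdots$, and put $s^*=\min(m\kappa,s_{N+1})$.

**Theorem 1.** *Let $g=0$ and fix $N$. Let $F\neq0$ be a polynomial of weight $p_F$. Assume that, for each $i$, no nonzero polynomial in $u$ of degree at most $s_{N+1}$ vanishes at all training states of $a_i$. Then the following hold for almost all hidden weights.*

*(a) If $p_F<s^*$, then as $\alpha\to0$,*

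$$f^{ELMC}-F=O\big(\alpha^{s^*-p_F}\big)\tag{6}$$

*locally uniformly on $\mathbb C^{d+1}$, and hence with all derivatives.*

*(b) If $p_F\ge s^*$ and $s_N<s_{N+1}$, then $f^{ELMC}$ does not converge to $F$ in this sense.*

*(c) Suppose instead that $\alpha$ is fixed and $\beta\to0$. If the matrix of hidden training states has rank $N$ at $\beta=0$, then $f^{ELMC}$ converges to a map that does not depend on $c$.*

The assumption on the data holds almost surely if sufficiently many initial states are drawn from a density, on however small a region. Part (c) shows that the control gain can be too small: the linearization in $c$ becomes exact, but the regression no longer distinguishes the learned maps.

### B. Case of the ESNC

Let $\kappa$ be a positive integer and put $p=m\kappa-1$. Let $F_\kappa$ be the orthogonal projection of $F$ in $L^2(\pi)$ onto the polynomials of weight at most $p$. These have degree less than $m$ in $c$, so $F_\kappa$ is a uniquely defined polynomial. We consider two cases.

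- **(P)** Each $f(a_i,\cdot)$ is a polynomial of degree less than $\kappa$, and $q$ is arbitrary. Then $F_\kappa=F$.
- **(S)** Each $f(a_i,\cdot)$ is bounded and measurable on $B$, and $q=1$.

**Theorem 2.** *Assume Eq. (2) and either (P) or (S). Put $\gamma=1/(4(p+1)^3)$. There is a constant $K$ with the following property. Let*

$$e^{-N^\gamma}\le\alpha\le N^{-K},\qquad\lambda=\alpha^{2p+1},\qquad T\ge1/\alpha .\tag{7}$$

*In case (P) without noise, $T\ge N$ suffices.*

*With probability tending to one as $N\to\infty$, there are a neighborhood $\mathcal B$ of $h^*$, invariant under all inputs with $|z|\le\alpha^{-1/2}$, and an integer $L=O(\log(1/\alpha))$ such that, for every $1\le R\le\alpha^{-1/2}$,*

$$\big|W^{out}h(n+1)-F_\kappa(c(n),u(n))\big|\le R^{p+1}\alpha^{1/5}\tag{8}$$

*whenever $h(n-L+1)\in\mathcal B$ and $|z(t)|\le R$ for $n-L<t\le n$. These states and inputs may be complex.*

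The rest state can be regarded as the result of zero inputs. Thus, Eq. (8) applies from the first step, whether the network starts at rest or at the end of training. The control may vary with time. In case (P) without noise, accuracy $\varepsilon$ on a fixed compact set requires only $(\log(1/\varepsilon))^{O(1)}$ neurons and samples.

Theorem 2 also supplies the function sought in Ref. [8]. Freezing the recurrent term at rest defines

$$f^{ESNC}(c,u)=W^{out}\tanh(\xi+\alpha W^{in}u+\beta W^cc).\tag{9}$$

For every history allowed in Theorem 2, the actual output differs from $f^{ESNC}(c(n),u(n))$ by at most $2R^{p+1}\alpha^{1/5}$.

**Theorem 3.** *In the setting of Theorem 2, put $\varepsilon=\alpha^{1/10}$. Fix finitely many objects of the following kinds in the family $F_\kappa$, at arbitrary control values. With probability tending to one, the closed-loop ESNC reproduces all of them, with outputs accurate to $O(\varepsilon)$.*

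*(i) A hyperbolic periodic orbit is reproduced with the same period and the same number of unstable multipliers.*

*(ii) A nondegenerate fold, flip or Neimark–Sacker bifurcation of a periodic orbit is reproduced with the same type and criticality, at a control value displaced by $O(\varepsilon)$.*

*(iii) For a compact hyperbolic set, the shift on its complete orbits is topologically conjugate to the shift on a compact set of complete orbits of the network.*

Here, nondegeneracy means the standard transversality, normal-form and nonresonance conditions [20].

These results extend to all smooth maps. Suppose that $f(a_i,\cdot)\in C^\infty(B)$. Write $F=\sum_{j<m}o_j(c)F^{(j)}(u)$, where $o_j$ is the orthonormal polynomial of degree $j$ on the nodes $c_i$. Then $F_\kappa$ is obtained by truncating the Legendre series of $F^{(j)}$ below total degree $(m-j)\kappa$. The Legendre coefficients of a smooth function decay faster than any power, whereas derivatives of Legendre polynomials grow polynomially. Hence $F_\kappa\to F$ in every $C^r$ norm, for $u\in B$ and bounded $c$, as $\kappa\to\infty$. Objects (i)–(iii) of $F$ in the interior of $B$ therefore persist for $F_\kappa$, and case (S) reproduces them to any prescribed accuracy.

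### C. Cases of the logistic and Hénon maps

For the logistic map with $m=2$, we have $F=a(c)u(1-u)$ and $p_F=\kappa+2$. If $\kappa$ is not an integer, the weights $s_k$ are distinct, and exactly $\lfloor\kappa\rfloor+6$ of them are at most $p_F$. Given $N+1$ distinct training states at each parameter value, the ELMC therefore converges to the logistic family **if and only if**

$$2<\kappa<N-5,\qquad\text{that is,}\qquad\alpha^{N-5}\ll\beta\ll\alpha^2.\tag{10}$$

In particular, eight neurons suffice. For the Hénon map, the same count shows that $2<\kappa<3$ and $N\ge21$ suffice.

Theorems 2 and 3 apply to both maps with $m=2$ and $\kappa=3$. For example, an ESNC trained on the logistic map at $a=3.3$ and $3.4$, where the attractor has period two, has flips near $a=3$ and $a=1+\sqrt6$. It also has the period-three fold near $a=1+\sqrt8$ and a chaotic invariant set within the period-three window.

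## V. MECHANISM FOR EXTRAPOLATION ACROSS BIFURCATIONS

We now prove the theorems. The rows of $W^{out}$ are trained separately, so we consider one row $\omega$ and the corresponding component of the target.

### A. Flat limit of the ELMC

Let $w_i$ be the $i$-th row of $W$. For $g=0$, Taylor expansion gives

$$h(z)=\sum_\mu K_\mu\alpha^{\mathrm{wt}\,\mu}z^\mu,\qquad(K_\mu)_i=\frac{\tanh^{(|\mu|)}(\xi_i)\,w_i^\mu}{\mu!},\tag{11}$$

with $\|K_\mu\|\le C^{|\mu|+1}$.

We use an elementary fact. If $N$ linearly independent real-analytic functions are evaluated at $N$ independent points with densities, the resulting matrix is almost surely nonsingular. Indeed, its determinant is a nonzero analytic function of the points. The functions $\tanh^{(|\mu|)}(\xi)w^\mu$ are linearly independent, so any $N$ distinct columns $K_\mu$ are almost surely independent.

Let $I$ denote interpolation in $c$ at the nodes $c_i$. The training data see only $Ih$. Since $Ic^l=c^l$ for $l<m$, and the coefficients of $Ic^l$ grow at most exponentially in $l$,

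$$h-Ih=O(\beta^m),\qquad Ih=\sum_{\mu\ \mathrm{admissible}}\tilde K_\mu\alpha^{\mathrm{wt}\,\mu}z^\mu,\tag{12}$$

where $\|\tilde K_\mu-K_\mu\|\le\beta C^{|\mu|+1}$. All estimates in this subsection are locally uniform in $z$.

Let $S$ consist of the first $N$ admissible monomials. Let $K_S$ and $\tilde K_S$ be the corresponding square matrices, and put $\Lambda=\mathrm{diag}(\alpha^{\mathrm{wt}\,\mu})_{\mu\in S}$. For small $\alpha$, define new features $\psi=\Lambda^{-1}\tilde K_S^{-1}Ih$. They satisfy

$$\psi_\mu=z^\mu+O\big(\alpha^{s_{N+1}-\mathrm{wt}\,\mu}\big),\qquad\mu\in S.\tag{13}$$

More precisely, $\psi_\mu$ converges to $z^\mu$ plus a combination of admissible monomials of weight $s_{N+1}$ outside $S$. These limits are linearly independent polynomials. They remain independent on the data: a combination that vanishes there vanishes identically in $u$ at each $c_i$, and has degree less than $m$ in $c$. Hence, the data matrix of $\psi$ has full row rank and a bounded pseudo-inverse. Moreover, $\omega Ih=b\psi$, where $b=\omega\tilde K_S\Lambda$ is the least-squares coefficient vector for $\psi$.

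*Proof of Theorem 1.* (a) If $p_F<s_{N+1}$, all monomials of $F$ belong to $S$. Let $\hat F$ be their coefficient vector. By Eq. (13), $\hat F\psi=F+O(\alpha^{s_{N+1}-p_F})$. Therefore,

$$b=\hat F+O\big(\alpha^{s_{N+1}-p_F}\big),\qquad\omega=b\Lambda^{-1}\tilde K_S^{-1}=O\big(\alpha^{-p_F}\big).\tag{14}$$

Inserting this and Eq. (12) into $\omega h=b\psi+\omega(h-Ih)$ gives Eq. (6).

(b) Take a component of weight $p_F$. Since $s_N<s_{N+1}$, every $\psi_\mu$ tends to $z^\mu$. If $p_F\ge s_{N+1}$, then $\omega Ih$ converges to a polynomial spanned by $S$, which cannot equal $F=IF$. This excludes $\omega h\to F$.

Otherwise, $m\kappa\le p_F<s_{N+1}$. Let $\tilde F$ be the part of $\hat F$ of weight $p_F$. Equation (14) gives $\alpha^{p_F}\omega\to\omega_0=\tilde FK_S^{-1}\ne0$. Writing $K_{c^m}$ for the column of the monomial $c^m$, the coefficient of $c^m$ in $\omega h$ is

$$\alpha^{m\kappa-p_F}\big(\omega_0K_{c^m}+o(1)\big).$$

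Choose $\nu\in S$ with $\tilde F_\nu\ne0$. The row $\omega_0$ annihilates the $N-1$ columns $K_\mu-(\tilde F_\mu/\tilde F_\nu)K_\nu$, $\mu\in S\setminus\{\nu\}$. Together with $K_{c^m}$, these almost surely form a basis, by the elementary fact. Thus $\omega_0K_{c^m}\ne0$, and the coefficient of $c^m$ does not tend to zero. However, $F$ has no such term.

(c) The pseudo-inverse is continuous at a matrix of full rank. Hence $\omega$ converges as $\beta\to0$, while $h$ converges to a function of $u$ alone. ∎

### B. Expansion of the reservoir state

From here on, $C$ denotes constants independent of $N$, $\alpha$, $T$ and $R$. We take $K\ge7$ and $N$ large. "With high probability" means with probability tending to one.

In terms of $y=h-h^*$, Eq. (1) reads

$$y(n+1)=\mathcal T_{\zeta(n)}(y(n)),\qquad\mathcal T_\zeta(y)=\tanh(\xi+Ay+W\zeta)-\tanh\xi.\tag{15}$$

Its linearization at rest is $J=\Gamma A$, where $\Gamma=\mathrm{diag}(\mathrm{sech}^2\xi_i)$. The following lemma is the conditioning technique of Refs. [16, 17].

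**Lemma 1.** *Let $k\le N$. Suppose that each of the vectors $y_1,\dots,y_k\in\mathbb R^N$ is a measurable function of $(\xi,W)$ and of the products of $Z$ with the preceding vectors. Then there is a standard Gaussian $N\times k$ matrix $G$, independent of $(\xi,W)$, such that $Zy_t=Gb_t$ for some vectors $b_t$ with $\|b_t\|=\|y_t\|$.*

*Proof.* Orthonormalize the $y_t$ in order, obtaining $e_1,\dots,e_k$. If $y_t$ adds no new direction, choose a new unit vector measurably. Given $(\xi,W)$ and $Ze_1,\dots,Ze_{t-1}$, the vector $e_t$ is determined. The restriction of $Z$ to the orthogonal complement of $e_1,\dots,e_{t-1}$ is still standard Gaussian. Hence $Ze_t$ is standard Gaussian and independent of the conditioning. Take $G=(Ze_1,\dots,Ze_k)$. ∎

**Lemma 2.** *There is a constant $\rho_1\in(0,1)$ such that, with high probability, $\|J^t\|\le\sqrt N\rho_1^t$ for all $t\ge0$.*

*Proof.* By Eq. (2), we can choose $g(\mathbb E\,\mathrm{sech}^4\xi_1)^{1/2}<\rho_0<\rho_1<1$. Put $k=\lceil\sqrt N\rceil$. Apply Lemma 1 to $e,Je,\dots,J^{k-1}e$, where $e$ is a coordinate vector. This gives $\|J^te\|\le(g\|\Gamma G\|/\sqrt N)^t$ for $t\le k$.

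Since $\|\Gamma\|\le1$, Gordon's inequality [19] and Gaussian concentration give, conditionally on $\xi$,

$$\mathbb P\big(\|\Gamma G\|>\|\Gamma\|_F+\sqrt k+N^{1/4}\big)\le e^{-\sqrt N/2}.$$

Also, $\|\Gamma\|_F^2/N\to\mathbb E\,\mathrm{sech}^4\xi_1$. A union bound over the coordinate vectors therefore yields $\|J^t\|\le\|J^t\|_F\le\sqrt N\rho_0^t$ for $t\le k$. In particular, $\|J^k\|\le\rho_1^k$, and submultiplicativity proves the claim. ∎

With high probability, $\|A\|\le3g$ as well. On $\mathbb C^N$, define $\|y\|_*=\sup_{t\ge0}\rho_1^{-t}\|J^ty\|$. Then

$$\|y\|\le\|y\|_*\le\sqrt N\|y\|,\qquad\|Jy\|_*\le\rho_1\|y\|_*.$$

Let $\mathcal B=\{h^*+y:\|y\|_*\le1/N\}$ and $\rho=(1+\rho_1)/2$.

For $\|y\|_*\le1/N$ and complex $|\zeta|\le N^{-3}$, we have $\|Ay+W\zeta\|\le C/N$. Hence $\mathcal T_\zeta(y)$ is holomorphic in $(y,\zeta)$, and its derivative in $y$ differs from $J$ by $O(N^{-1/2})$ in the norm $\|\cdot\|_*$. Furthermore, $\|\mathcal T_\zeta(0)\|_*\le CN^{-2}$. Thus, $\mathcal T_\zeta$ maps this ball into itself and contracts it by the factor $\rho$. In particular, $\mathcal B$ is invariant under inputs with $|z|\le\alpha^{-1/2}$.

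Set

$$L=\Big\lceil\frac{(p+1)\log(1/\alpha)}{\log(1/\rho)}\Big\rceil=O(N^\gamma).$$

Write $z_j=z(n-j)$ and $\mathbf z=(z_0,\dots,z_{L-1})$, and let $Y=\mathcal T_{\zeta_0}\circ\cdots\circ\mathcal T_{\zeta_{L-1}}(0)$. Let $P(\mathbf z)$ be the part of weight at most $p$ of the Taylor series of $h^*+Y$. The number $M$ of monomials in $\mathbf z$ of weight at most $p$ is $O(L^p)$.

Substitute $\zeta_j=(tu_j,t^\kappa c_j)$ with $|z_j|\le R$. Then $Y$ is holomorphic and bounded by $1$ for $|t|\le N^{-3}/R$. By Cauchy's estimate, the terms of order greater than $p$ sum to at most $2(N^3R\alpha)^{p+1}$ at $t=\alpha$. Changing the initial state within $\mathcal B$ contributes at most $\rho^L\le\alpha^{p+1}$. Under the conditions of Eq. (8), therefore,

$$\|h(n+1)-P(\mathbf z)\|\le3(N^3R\alpha)^{p+1}.\tag{16}$$

### C. Identification of polynomials

For a polynomial $Q=\sum Q_\mu x^\mu$, write $\|Q\|_{co}^2=\sum Q_\mu^2$.

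**Lemma 3.** *Consider either of the following settings.*

*(a) The variables are independent, each uniform on $[-1,1]$ or standard Gaussian, and $Q$ has degree at most $p$.*

*(b) The variables are the training inputs $z(n),\dots,z(n-L+1)$ with $n\ge L-1$, and $Q$ has weight at most $p$.*

*If $D$ is the number of allowed monomials, then $\|Q\|_{co}^2\le CD^{2p+1}\,\mathbb E Q^2$, with $C$ independent of the number of variables.*

*Proof.* Fix a monomial $\mu$. Let $U$ be the set of variables in (a), or of times in (b), that occur in it. This set has at most $p$ elements.

In (a), condition on all variables outside $U$, and let $E$ be the sure event. In (b), condition on all random restart decisions and on all fresh draws at times outside $U$. Let $E$ be the event that a random restart occurs at $t$ and at $t+1$ for every $t\in U$. Then $\mathbb P(E)\ge q^{2p}$. On $E$, the inputs indexed by $U$ are conditionally independent with law $\pi$, and all other inputs are fixed.

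In both cases, $Q$ becomes a polynomial in a bounded number of independent variables. Its conditional $L^2$ norm bounds its coefficients up to a constant. In (b), this uses the fact that each control variable has degree less than $m$. The coefficient of $x^\mu$ in this polynomial is

$$Q_\mu+\sum_{\mu'}Q_{\mu'}x^{\mu'-\mu},$$

where the sum runs over monomials of higher degree that agree with $\mu$ on $U$. The factors $x^{\mu'-\mu}$ have bounded second moments. Taking the $L^2$ norm on $E$ gives

$$|Q_\mu|\le C(\mathbb EQ^2)^{1/2}+CD\max_{|\mu'|>|\mu|}|Q_{\mu'}|.$$

Downward induction on the degree yields $\max|Q_\mu|\le CD^p(\mathbb EQ^2)^{1/2}$. ∎

Let $\langle\cdot,\cdot\rangle_T$ and $\|\cdot\|_T$ denote the inner product and norm given by averaging over the training times, with zero inputs at negative times. The monomials are uniformly bounded on the data. Two windows separated by $k$ steps can be coupled to be independent unless no random restart occurs between them, so their covariances are $O((1-q)^k)$.

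The empirical Gram matrix of the $M$ monomials thus deviates from its mean by $O(M^2L/T)$ in expected squared Frobenius norm. By Lemma 3(b), the smallest eigenvalue of the mean is at least $M^{-2p-1}/C$. Our choice of $\gamma$ gives $M^{4p+4}L=o(N)$, and $T\ge N$. By Markov's inequality, with high probability,

$$\|Q\|_{co}\le CM^{p+1/2}\|Q\|_T\quad\text{for all }Q(\mathbf z)\text{ of weight at most }p.\tag{17}$$

Restarts are essential here. For $m=2$ in case (P), the components of $(c(n)-c_1)\big(u(n)-f(a_2,u(n-1))\big)$ have weight at most $p$ and vanish along every uninterrupted orbit at either training value.

### D. A readout that cancels the memory

The key point is that, to any fixed order, the reservoir acts as an ELMC with a small number of additional random inputs.

**Lemma 4.** *With high probability, there is a row $\omega^*$ such that $\omega^*P(\mathbf z)=F_\kappa(z_0)$ identically and $\|\omega^*\|\le C\alpha^{-p}$.*

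*Proof.* Let $Y^{(j)}=\mathcal T_{\zeta_j}\circ\cdots\circ\mathcal T_{\zeta_{L-1}}(0)$. We work with power series in the $\zeta_j$ modulo terms of weight greater than $p$, and denote this equivalence by $\equiv$.

By Eq. (15), the coefficient vectors of $Y^{(j)}$ are functions of $(\xi,W)$ and of the products of $Z$ with the coefficient vectors of $Y^{(j+1)}$. Apply Lemma 1 to all these vectors, in the order $j=L-1,\dots,1$. There are $k\le LM$ of them. We obtain

$$AY^{(1)}\equiv G\chi,$$

where $\chi$ is a vector of $k$ polynomials without constant terms. The polynomials $\chi$ depend on the weights, but $G$ is independent of $(\xi,W)$.

Let $x_i$ be the concatenation of $w_i$ and the $i$-th row of $G$, and put $\eta=(\zeta_0,\chi)$. Then

$$h_i^*+Y_i\equiv\tanh(\xi_i+x_i\cdot\eta)\equiv\sum_{|\mu|\le p}\Psi_{i\mu}\eta^\mu,\qquad\Psi_{i\mu}=\frac{\tanh^{(|\mu|)}(\xi_i)\,x_i^\mu}{\mu!}.\tag{18}$$

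The matrix $\Psi$ has independent, identically distributed rows and $D=O(L^{p(p+1)})$ columns. Apply Lemma 3(a) conditionally on $\xi_i$ and then average. Since each derivative of $\tanh$ has a positive second moment at $\xi_i$, the smallest eigenvalue of $\mathbb E[\Psi^\top\Psi/N]$ is at least $D^{-2p-1}/C$.

The entries of $\Psi$ have bounded fourth moments. Hence $\Psi^\top\Psi/N$ deviates from its mean by $O(D^2/N)$ in expected squared Frobenius norm. Because $D^{4p+4}=O(N^{p/(p+1)})=o(N)$, with high probability the smallest eigenvalue of $\Psi^\top\Psi$ is at least $ND^{-2p-1}/C\ge1$.

We can therefore solve $\omega^*\Psi=b$ for any row $b$, with $\|\omega^*\|\le\|b\|$. If $\eta^\mu$ involves $\chi$, choose $b_\mu=0$. Otherwise, choose $b_\mu$ to be $\alpha^{-\mathrm{wt}\,\mu}$ times the coefficient of $z^\mu$ in $F_\kappa$. Then $\|b\|\le C\alpha^{-p}$, and Eq. (18) gives the identity. ∎

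### E. Selection of the readout by ridge regression

*Proof of Theorem 2.* Write $\lesssim$ for an inequality up to a factor $N^C$, with $C$ independent of $K$.

Comparing the minimum of Eq. (5) with its value at zero gives $\|\omega\|\le C\alpha^{-p-1/2}$. By Eq. (16),

$$|\omega h-\omega P|+|\omega^*h-F_\kappa|\lesssim R^{p+1}\alpha^{1/2}.\tag{19}$$

Thus, the penalty suppresses all terms of weight greater than $p$. These include $\prod_i(c-c_i)$, which the data cannot detect.

Put $Q=\omega P-F_\kappa(z_0)$ and $e(n)=v(n)-F_\kappa(z(n))$. The residual $e$ is bounded. For each monomial of weight at most $p$, the products $e(n)\mathbf z^\mu$ are martingale differences. In case (P), this holds because $e$ is pure noise. In case (S), $z(n)$ is independent of the past, and $F-F_\kappa$ is orthogonal in $L^2(\pi)$ to the factor of $\mathbf z^\mu$ that involves $z(n)$. Therefore,

$$\mathbb E\sum_\mu\langle e,\mathbf z^\mu\rangle_T^2\le CM/T.$$

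For $T\ge1/\alpha$, Markov's inequality and Eq. (17) give, with high probability,

$$|\langle e,Q\rangle_T|\lesssim\alpha^{1/2}\|Q\|_T.\tag{20}$$

In case (P) without noise, $e=0$, and Eq. (20) holds for every $T$.

Test the normal equation of Eq. (5) against $\omega-\omega^*$:

$$\langle\omega h-v,(\omega-\omega^*)h\rangle_T=\lambda\,\omega\cdot(\omega^*-\omega)\le\tfrac14\lambda\|\omega^*\|^2\le C\alpha.$$

By Eq. (19), the two factors on the left equal $Q-e$ and $Q$, up to errors $\lesssim\alpha^{1/2}$. Using Eq. (20), we obtain $\|Q\|_T^2\lesssim\alpha^{1/2}(1+\|Q\|_T)$, and hence $\|Q\|_T\lesssim\alpha^{1/4}$.

Equation (17) now gives $|Q(\mathbf z)|\lesssim R^p\alpha^{1/4}$ for every complex history with $|z_j|\le R$. Together with Eq. (19), this yields $|\omega h-F_\kappa|\lesssim R^{p+1}\alpha^{1/4}$. Choosing $K$ so large that $N^C\le\alpha^{-1/20}$ proves Eq. (8). ∎

### F. Bifurcations of the closed loop

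*Proof of Theorem 3.* We use delay coordinates $X=(u_0,\dots,u_{L-1},y)$, where $h^*+y$ is the hidden state just before the input $u_{L-1}$. For constant $c$, the closed loop becomes

$$\Phi(X)=\Big(W^{out}\big(h^*+\mathcal T_{\zeta_0}\circ\cdots\circ\mathcal T_{\zeta_{L-1}}(y)\big),\ u_0,\dots,u_{L-2},\ \mathcal T_{\zeta_{L-1}}(y)\Big).$$

A point $X$ determines the current state $(u,h)$ of the network. Conversely, running the network for $L-1$ steps determines a point $X$. These two maps intertwine the dynamics, and their compositions are the $(L-1)$-th iterates. Consequently, $\Phi$ and the network have the same complete orbits, nonzero multipliers and center-manifold dynamics.

We compare $\Phi$ with

$$\Phi^0(X)=\big(F_\kappa(c,u_0),u_0,\dots,u_{L-2},Jy\big)$$

in the norm

$$\|X\|_\sigma=\max\Big(\max_j\sigma^j|u_j|,\ \alpha^{-1/2}\|y\|_*\Big),\qquad\sigma=\rho^{1/(10(p+1)^2)}.$$

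Writing $X=(u_0,X')$, the map $\Phi^0$ consists of $F_\kappa$ driving a linear system in $X'$. The matrix $\mathcal S$ of that system has norm at most $\sigma<1$, and the coupling from $u_0$ has norm at most $\sigma$.

On any fixed complex ball in $(X,c)$, we have $h^*+y\in\mathcal B$ and $|z_j|\le R=C\alpha^{-1/(10(p+1))}$. By Eq. (8), the first components of $\Phi$ and $\Phi^0$ differ by $O(\alpha^{1/10})$. Also, $\|\mathcal T_\zeta(y)-Jy\|\le C\sqrt N\alpha R$. The last components therefore differ in $\|\cdot\|_\sigma$ by at most $CN\alpha^{1/2}R=O(\alpha^{1/10})$. Cauchy's estimates give

$$\|\Phi-\Phi^0\|_{C^r}=O(\varepsilon)\tag{21}$$

on each fixed ball, for each $r$, with constants independent of $N$. It remains to check that the usual persistence arguments are uniform in the dimension.

(iii) Along each complete orbit $(x_n)$ of a compact hyperbolic set, the operator $(\delta_n)\mapsto(\delta_{n+1}-D_uF_\kappa(c,x_n)\delta_n)$ is invertible on bounded sequences, with a uniform bound. The corresponding operator for $\Phi^0$ is block triangular, and its second diagonal block has an inverse of norm at most $1/(1-\sigma)$.

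By Eq. (21) and the contraction principle, there is a unique complete orbit of $\Phi$ within a fixed small distance of each lifted orbit, and it lies within $O(\varepsilon)$. This correspondence commutes with the shift. It is continuous in the product topology, by uniqueness and compactness. It is injective, because two orbits with the same image are $O(\varepsilon)$-close and hence coincide, by uniqueness for $\Phi^0$.

(i) Existence follows from (iii). At an orbit of period $l$, the derivative of $(\Phi^0)^l$ is block triangular, with diagonal blocks $D(F_\kappa^l)$ and $\mathcal S^l$. Its resolvent is bounded independently of $N$ on any fixed contour that lies outside the disk of radius $\sigma^l$ and avoids the multipliers of $F_\kappa$. The spectral projections therefore persist under Eq. (21), and so does the number of unstable multipliers.

(ii) The same resolvent bound shows that the critical multipliers remain simple and that no others approach the unit circle. The bifurcation point is a regular zero of the periodicity equation together with one scalar condition on a critical multiplier. By the triangular structure, the inverse Jacobian of this system is bounded independently of $N$. The zero therefore persists and moves by $O(\varepsilon)$.

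The transversality and normal-form coefficients are expressed through derivatives of order at most three, the critical eigenvectors, and resolvents or reduced resolvents on the unit circle [20, Sec. 5.4]. They thus change by $O(\varepsilon)$. For $\Phi^0$, they equal those of $F_\kappa$, because $X\mapsto u_0$ is a semiconjugacy that is injective on the center eigenspace. Their signs and the nonresonance conditions are preserved, and the standard bifurcation theorems [20] apply to $\Phi$. ∎

For the ELMC of Theorem 1(a), the same conclusions follow directly from Eq. (6), with $\varepsilon=\alpha^{s^*-p_F}$.

## VI. REALIZATION IN CONTINUOUS-TIME DYNAMICAL SYSTEMS

The Lorenz and Rössler vector fields have the form $V=V_0+aV_1$ and are at most quadratic in $(u,a)$ jointly. Here $V_1=(0,x,0)^\top$ for the Lorenz parameter $r$, and $V_1=(0,0,1)^\top$ for the Rössler parameter $b$. Each Runge–Kutta stage at most doubles the degree, so the fourth-order Runge–Kutta map is a polynomial of degree at most $16$ in $(u,a)$. Case (P) therefore applies with $\kappa=17$.

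With $m=17$ parameter values, the limit $F$ is exactly the Runge–Kutta family, including its nonlinear dependence on $a$. With $m=2$, the limit is its affine interpolant. The map has the expansion

$$u+\Delta t\,V+\tfrac12\Delta t^2\,(DV)V+O(\Delta t^3).$$

Since $(DV_1)V_1=0$ in both systems, the displayed terms are affine in $a$, as observed in Ref. [8]. The interpolant thus differs from the Runge–Kutta family by $O(\Delta t^3)$ on compact sets.

Exact time-$\Delta t$ maps that are smooth on $B$ are covered by case (S). In either situation, Theorem 3 concerns the sampled map. It covers equilibria and their nondegenerate fold and Neimark–Sacker bifurcations, but not closed orbits of the flow, which appear as invariant circles.

## SUMMARY AND DISCUSSIONS

In this study, we derived trans-bifurcation prediction from the random weights, the data and the training rule. The small input gains order the monomials by weight. Prediction succeeds when regression can reach every monomial of the target family before it reaches $c^m$, the first power of the control that $m$ training values cannot identify. This extends the linear mechanism of Ref. [8] to interpolation of any order. It also shows that the control gain must lie in a window, given exactly by Eq. (10) for the logistic map.

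For the ESNC, the recurrent term need not be weak. To the relevant order, it supplies additional random inputs, which the readout is able to cancel. Restarts make this cancellation identifiable from the data, and ridge regression then selects it. The remaining directions of the closed loop contract uniformly, so the reproduced periodic orbits acquire no spurious instabilities.

Several limitations remain. The results are asymptotic and assume exact arithmetic. The exponents in Theorem 2 are not optimized, and the guaranteed widths are far larger than those used in practice. We therefore do not claim to certify the particular simulations of Refs. [6, 8]. The ESNC theorems require full observation of the state, dense Gaussian connections without leak, and randomly restarted data. Finally, Theorem 3 treats any finite collection of nondegenerate bifurcations, but not an infinite cascade or a non-hyperbolic attractor. Extensions to sparse or leaky reservoirs and to partial observations remain open.
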